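\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the strong convexity of affine phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In affine phase retrieval one seeks $x\in\C^d$ given the intensities $|a_j^*x+b_j|^2$, $j=1,\ldots,m$. Huang and Xu showed that, for Gaussian $a_j$, a suitable bias $b$ and $m\gtrsim d\log d$, the least squares loss of this problem is strongly convex on all of $\C^d$. We give a short, self-contained proof of their theorem, with a slightly better constant. The Hessian is a difference of two nonnegative sums. Each sum has to be bounded from one side only, and one elementary tail inequality handles both. Linear convergence of gradient descent follows, and an example shows that the factor $\log d$ cannot be dropped.
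\end{abstract}

\section{Introduction}

\subsection{Problem setup}
Let $a_1,\ldots,a_m\in\C^d$ be known sampling vectors and let $b\in\C^m$ be a known bias. \emph{Affine phase retrieval} is the task of finding $x\in\C^d$ from
\[
y_j=|a_j^*x+b_j|^2,\qquad j=1,\ldots,m.
\]
The bias models a reference wave, as in holography, or a part of the signal that is already known. The least squares approach is to minimize
\begin{equation}\label{eq:f}
f(z):=\frac1{2m}\sum_{j=1}^m\big(|a_j^*z+b_j|^2-y_j\big)^2,\qquad z\in\C^d .
\end{equation}
For $b=0$ this quartic is in general not convex. Huang and Xu \cite{HX} discovered that a bias comparable in size to the signal makes it strongly convex on the whole space. Their proof is long, and our question is the following: \emph{can this global convexity be obtained directly, without estimating the terms of the Hessian one by one?}

\subsection{Related work}

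\subsubsection{Phase retrieval}
For $b=0$, Cand\`es, Li and Soltanolkotabi \cite{WF} proved that gradient descent converges from a spectral initial point when $m\gtrsim d\log d$. Sun, Qu and Wright \cite{SQW} proved that there are no spurious local minima when $m\gtrsim d\log^3d$. For real signals, Liu, Wang and Wu \cite{LWW} showed that convexity fails even near the solution when $m=o(d\log d)$.

Our two estimates adapt arguments from this literature. The lower tail of a sum of nonnegative variables is subgaussian as soon as second moments are bounded \cite{Maurer,Oliveira}. In \cite[Lemma 22]{SQW} this fact is combined with a fine net to bound $\frac1m\sum_j|a_j^*z|^2|a_j^*v|^2$ from below. The matrix $\frac1m\sum_j|a_j^*x|^2a_ja_j^*$ is controlled with a coarse net and a logarithmic bound on its weights in \cite[Lemma 7.4]{WF} and \cite[Lemma 21]{SQW}. We use these ideas, but none of these results.

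\subsubsection{Affine phase retrieval}
Uniqueness was studied by Gao, Sun, Wang and Xu \cite{GSWX}, and a Newton method was analyzed by Gao \cite{Gao}. The only earlier proof of global strong convexity that we know is that of \cite{HX}. It expands the Hessian into seven terms. Three are handled by the two lemmas of \cite{SQW} just mentioned, and the four that involve $b$ take five further lemmas. Two of these four are cubic in $a_j$, have no sign and depend on $z$. They are split by smooth cut-offs, and their tails are absorbed into a quartic term through a case distinction.

\subsection{Our contributions}
We give a new proof of the following result of \cite{HX}. The precise statements are Theorems \ref{th:main} and \ref{th:gd}.

\begin{theorem}[Informal]
Fix $x\neq0$ and a bias with $\norm b\ge\frac32\sqrt m\norm x$, $\sum_j|b_j|^4\lesssim m\norm x^4$ and $\norm b_\infty\lesssim\sqrt{\log m}\,\norm x$. For $m\gtrsim d\log d$ complex Gaussian sampling vectors, with high probability, $f$ is strongly convex on $\C^d$, and gradient descent converges linearly to $x$ from every point of a ball determined by the data.
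\end{theorem}

The simplification comes from leaving $a_j^*z+b_j$ unexpanded. The cubic terms that are hard to bound then stay inside a nonnegative sum, and they disappear from its expectation by symmetry. To deal with unbounded $z$, we multiply $b$ by a variable $s$, which makes that sum homogeneous in $(z,s)$. This uses the familiar view of the bias as a known extra coordinate of the signal. Apart from Markov's inequality and basic properties of Gaussian vectors, the proof needs only the volume bound for nets.

\subsection{Notations}

\subsubsection{Basic notations}
We write $\norm\cdot$ for the Euclidean norm and $\Sp^{n-1}$ for the unit sphere of $\C^n$. For $0<\delta\le1$, this sphere contains a $\delta$-net of at most $(3/\delta)^{2n}$ points \cite[Corollary 4.2.13]{Ver}. The $a_j$ are always independent complex Gaussian vectors with law $\mathcal N(0,I_d/2)+i\,\mathcal N(0,I_d/2)$. This law is unitarily invariant. For a unit vector $v$, the variable $a_j^*v$ has uniform phase, and $|a_j^*v|^2$ is exponential with mean $1$.

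\subsubsection{Wirtinger calculus}
The Wirtinger gradient
\[
\nabla f(z)=\frac1m\sum_{j=1}^m\big(|a_j^*z+b_j|^2-y_j\big)(a_j^*z+b_j)\,a_j
\]
is half the gradient of $f$ as a function on $\R^{2d}$. The quadratic form of the Wirtinger Hessian is the second directional derivative,
\[
H(z,v):=\begin{pmatrix}v\\ \bar v\end{pmatrix}^{\!*}\nabla^2f(z)\begin{pmatrix}v\\ \bar v\end{pmatrix}
=\frac{d^2}{dt^2}f(z+tv)\Big|_{t=0}.
\]
Thus $f$ is strongly convex with constant $\gamma>0$ exactly when $H\ge\gamma$ on $\C^d\times\Sp^{d-1}$. Put
\[
q(\xi):=|\xi|^2+2(\re\xi)^2,\qquad\text{so that}\qquad 0\le q(\xi)\le3|\xi|^2\quad(\xi\in\C).
\]
For $z,v\in\C^d$ and $s\in\C$, abbreviate $u_j:=a_j^*z+sb_j$ and $w_j:=a_j^*v$, and define
\[
P(z,s,v):=\frac1m\sum_{j=1}^mq(\bar u_jw_j),\qquad N(v):=\frac1m\sum_{j=1}^my_j|w_j|^2 .
\]
Since $|u_j+tw_j|^2=|u_j|^2+2t\re(\bar u_jw_j)+t^2|w_j|^2$, differentiating \eqref{eq:f} twice gives
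\begin{equation}\label{eq:H}
H(z,v)=2P(z,1,v)-2N(v).
\end{equation}

\subsection{Organization}
Section \ref{se:convex} proves strong convexity, using two short lemmas proved in Appendix \ref{se:lemmas}. Section \ref{se:gd} deduces the convergence of gradient descent. Section \ref{se:disc} discusses the number of measurements.

\section{The strong convexity of the loss function}\label{se:convex}

By \eqref{eq:H}, we need a lower bound for $P$ and an upper bound for $N$. The sum $P$ has a lower tail of order $e^{-cm}$, which pays for a very fine net. The sum $N$ has the weaker upper tail $e^{-cm/\log m}$, but it is a quadratic form in $v$ alone, so a coarse net is enough. Both union bounds succeed at $m\gtrsim d\log m$.

\begin{theorem}\label{th:main}
For $K\ge1$ and $0<\epsilon<1$ there is a constant $C=C(K,\epsilon)$ with the following property. Let $x\in\C^d$ and $b\in\C^m$ be fixed vectors with
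\begin{equation}\label{eq:b}
\sum_{j=1}^m|b_j|^4\le Km\norm x^4,\qquad \norm b_\infty^2\le K\norm x^2\log m .
\end{equation}
If $m\ge Cd\log d$, then with probability at least $1-C/m$,
\[
H(z,v)\ge\frac{2\norm b^2}{m}-(4+\epsilon)\norm x^2\qquad\text{for all }z\in\C^d,\ v\in\Sp^{d-1}.
\]
\end{theorem}

\begin{remark}
The main theorem of \cite[Section 2]{HX} assumes \eqref{eq:b} with an absolute constant $K$, together with $\norm b\ge c_0\sqrt m\norm x$ and $c_0>\sqrt{4.4/1.96}$. For $m\ge Cd\log d$ it asserts that $H\ge(1.96c_0^2-4.4)\norm x^2$, with probability at least $1-c_am^{-1}-18e^{-c_dd}-c_be^{-c_cm/\log m}$. Theorem \ref{th:main} with $\epsilon=0.4$ gives the larger bound $(2c_0^2-4.4)\norm x^2$, with an absolute $C$ and without the two exponential terms. Smaller values of $\epsilon$ give strong convexity for every $c_0>\sqrt2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
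If $x=0$, then $b=0$ and $N=0$, and the result is clear. Otherwise, by scaling and unitary invariance, we take $x=e_1$. Set
\[
B:=\norm b^2/m\le\sqrt K\le K,\qquad \delta:=\epsilon/(32K).
\]
We may assume $m\ge C$, since the statement is empty otherwise. We have $d\log m\le2m/C$ if $m\le d^2$, and $d\log m\le\sqrt m\log m$ if $m>d^2$. Hence, by choosing $C$ large, we may assume that
\begin{equation}\label{eq:large}
m\ \text{ and }\ m/(d\log m)\ \text{ exceed any given constant depending on $K$ and $\epsilon$.}
\end{equation}
We claim that, with probability at least $1-3/m$,
\begin{align}
P(z,s,v)&\ge2B|s|^2+\norm z^2-2\delta&&\text{for all }(z,s)\in\Sp^{d},\ v\in\Sp^{d-1},\label{eq:P}\\
N(v)&\le(1-\delta)^{-2}(B+2+\delta)&&\text{for all }v\in\Sp^{d-1}.\label{eq:N}
\end{align}
As $P$ is homogeneous of degree two in $(z,s)$, the bound \eqref{eq:P} gives, for every $z\in\C^d$,
\[
P(z,1,v)\ge2B+\norm z^2-2\delta(1+\norm z^2)\ge2B-2\delta .
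\]
As $(1-\delta)^{-2}\le1+4\delta$, the bound \eqref{eq:N} gives $N(v)\le B+2+(4K+10)\delta$. By \eqref{eq:H} we get $H\ge2B-4-(8K+24)\delta\ge2B-4-\epsilon$, which is the theorem.

We turn to the claim. Let $\cE$ be the event that every entry of every $a_j$ has squared modulus at most $3\log m$. It fails with probability at most $md\cdot m^{-3}\le1/m$. On $\cE$, for all $j$,
\begin{equation}\label{eq:E}
y_j\le L:=8K\log m,\qquad \norm{a_j}^2+|b_j|^2\le(3d+K)\log m\le m .
\end{equation}
Also, averaging Lemma \ref{le:mom} over $j$ shows that, for $\norm z\le1$, $|s|\le1$ and $\norm v=1$,
\begin{equation}\label{eq:mom}
\E P(z,s,v)\ge2B|s|^2+\norm z^2,\qquad \E N(v)\le B+2,\qquad
\frac1m\sum_{j=1}^m\E\,|u_jw_j|^4e^{|w_j|^2/4}\le V,
\end{equation}
where $V:=2C_0K\ge4$.

\medskip\noindent\textbf{Proof of \eqref{eq:P}.}
Fix $(z,s)\in\Sp^d$ and $v\in\Sp^{d-1}$. The variables $X_j:=-q(\bar u_jw_j)$ are nonpositive, and $\frac1m\sum_j\E X_j^2\le9V$ by \eqref{eq:mom}. So Lemma \ref{le:tail} with $\lambda=\delta/(9V)$ gives
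\[
P(z,s,v)\ge2B|s|^2+\norm z^2-\delta
\]
outside an event of probability $e^{-\delta^2m/(18V)}$. Take $m^{-3}$-nets of the two spheres. By \eqref{eq:large}, this inequality holds at all pairs of net points except with probability
\[
(3m^3)^{4d+2}\,e^{-\delta^2m/(18V)}\le1/m .
\]
Now move arbitrary unit vectors $(z,s)$ and $v$ to their nearest net points. On $\cE$, by \eqref{eq:E}, the linear forms $u_j$ and $w_j$ have norm at most $\sqrt m$. So $\bar u_jw_j$ stays in the disc of radius $m$ and moves by at most $2m^{-2}$. Since $q$ is $6m$-Lipschitz on this disc, $P$ moves by at most $12/m$. The quantity $2B|s|^2+\norm z^2$ moves by at most $(4B+2)m^{-3}$. The two errors add up to at most $\delta$, and \eqref{eq:P} follows.

\medskip\noindent\textbf{Proof of \eqref{eq:N}.}
Fix $v\in\Sp^{d-1}$, and put $X_j:=\min(y_j,L)\,|w_j|^2$ and $\lambda:=\delta/(VL)$. Then $\lambda X_j\le|w_j|^2/4$, and $0\le X_j\le|u_jw_j|^2$ for $(z,s)=(x,1)$. By \eqref{eq:mom},
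\[
\frac1m\sum_{j=1}^m\E X_j\le B+2,\qquad \frac1m\sum_{j=1}^m\E X_j^2e^{\lambda X_j}\le V\le\delta/\lambda .
\]
By Lemma \ref{le:tail} and \eqref{eq:large}, the bound $\frac1m\sum_jX_j\le B+2+\delta$ holds at all points $v$ of a $\delta$-net of $\Sp^{d-1}$, except with probability
\[
(3/\delta)^{2d}\,e^{-\delta^2m/(2VL)}\le1/m .
\]
On $\cE$ we have $\frac1m\sum_jX_j=N(v)$. Since $\sqrt N$ is a seminorm, its maximum $M$ on the sphere satisfies $M\le\sqrt{B+2+\delta}+\delta M$. This is \eqref{eq:N}.
\end{proof}

\section{Convergence of Wirtinger gradient descent}\label{se:gd}

As in \cite{HX}, consider the iteration
\[
z_{k+1}=z_k-\mu\nabla f(z_k),\qquad
\norm{z_0}\le R_0:=2\Big(\frac1m\sum_{j=1}^m\big(y_j-|b_j|^2\big)\Big)^{1/2}.
\]
The next statement is the convergence theorem of \cite[Section 3]{HX}. We include in $\rho$ the factor $\norm x^2$ that scaling requires.

\begin{theorem}\label{th:gd}
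Let $x\ne0$ and $b$ satisfy \eqref{eq:b} and $\norm b\ge c_0\sqrt m\norm x$, where $c_0>\sqrt{4.4/1.96}$. There are $C,c>0$, depending only on $K$, such that for $m\ge Cd\log d$ the following holds with probability at least $1-C/m$. For every $z_0$ with $\norm{z_0}\le R_0$ and every step size $0<\mu\le c/(\norm x^2d\log m)$,
\[
\norm{z_k-x}^2\le16(1-\rho)^k\norm x^2\quad\text{for all }k\ge0,\qquad \rho:=\mu(1.96c_0^2-4.4)\norm x^2 .
\]
\end{theorem}

\begin{proof}
Take $x=e_1$ and $\epsilon=0.4$, and work on the event of the preceding proof. There \eqref{eq:E} holds and $H\ge\gamma:=2c_0^2-4.4$. We discard two more events of probability $O(1/m)$. First, $R_0^2/4$ has mean $1$ and variance $(1+2B)/m$, so Chebyshev's inequality gives $1\le R_0\le3$. Second, the proof of \eqref{eq:N} with every $y_j$ replaced by $1$ (use Lemma \ref{le:mom} with $z=0$, $\beta=1$) gives $\frac1m\sum_j|a_j^*v|^2\le2$ for all unit $v$.

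The ball $D:=\{z:\norm{z-x}\le4\}$ contains $z_0$. For $z\in D$, \eqref{eq:E} gives $|a_j^*z+b_j|^2\le26(3d+K)\log m$. Hence, for all $z\in D$ and unit $v$,
\[
\gamma\le H(z,v)\le2P(z,1,v)\le12\max_j|a_j^*z+b_j|^2\le\Lambda:=1250Kd\log m .
\]
Take $c=1/(1250K)$, so that $\mu\Lambda\le1$. Suppose that $z_k\in D$. Since $\nabla f(x)=0$, we have in $\R^{2d}$
\[
z_{k+1}-x=\big(I-\tfrac\mu2M_k\big)(z_k-x),
\]
where $M_k$ is the average of the real Hessian of $f$ over the segment from $x$ to $z_k$. The eigenvalues of $M_k$ lie in $[\gamma,\Lambda]$. Therefore $\norm{z_{k+1}-x}\le(1-\mu\gamma/2)\norm{z_k-x}$, and in particular $z_{k+1}\in D$. Finally, $\gamma\le2c_0^2$ and $\mu c_0^2\le\mu K\le0.04$ give $(1-\mu\gamma/2)^2\le1-\mu\gamma+0.04\mu c_0^2=1-\rho$. Induction on $k$ finishes the proof.
\end{proof}

\section{Discussion}\label{se:disc}

The lower bound of Theorem \ref{th:main} matches the expected Hessian up to $\epsilon\norm x^2$, because $\E H(0,x/\norm x)=2\norm b^2/m-4\norm x^2$.

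The number of measurements is also of the right order. It is conjectured in \cite[Section 5]{HX} that $m\gtrsim d$ is enough. Under the hypotheses \eqref{eq:b} this is not so, as the following example shows. The choice of $z$ and $v$ is borrowed from \cite{LWW}.

Let $d\to\infty$ with $d\le m=o(d\log d)$, and let $\norm x=1$, $b_1=\sqrt{\log m}$ and $b_2=\cdots=b_m=2$. For large $m$, this bias is admissible with $c_0=2$ and $K=17$. Choose
\[
v=a_1/\norm{a_1},\qquad z=-b_1a_1/\norm{a_1}^2,\qquad\text{so that}\quad a_1^*z+b_1=0 .
\]
With probability tending to $1$ we have $\norm{a_1}^2\ge d/2$ and $y_1\ge\frac12\log m$. Then $\norm z\le1$, and
\[
N(v)\ge\frac{y_1\norm{a_1}^2}{m}\ge\frac{d\log m}{4m}\to\infty .
\]
The first summand of $P(z,1,v)$ vanishes. Given such an $a_1$, every other summand has mean at most $3(4+2)=18$, by Lemma \ref{le:mom}. By Markov's inequality and \eqref{eq:H}, $H(z,v)<0$ with probability tending to $1$, so $f$ is not convex. The example concerns convexity only, and does not rule out convergence of gradient descent with $m=O(d)$.

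\appendix
\section{Supporting lemmas}\label{se:lemmas}

The first lemma is a one-sided form of Bernstein's inequality, with the usual proof (compare \cite[Chapter 2]{BLM} and \cite{Maurer}).

\begin{lemma}\label{le:tail}
Let $X_1,\ldots,X_m$ be independent real random variables, and let $\lambda,\delta>0$ satisfy $\frac1m\sum_j\E X_j^2e^{\lambda\max(X_j,0)}\le\delta/\lambda$. Then
\[
\PP\Big(\frac1m\sum_{j=1}^m(X_j-\E X_j)\ge\delta\Big)\le e^{-\lambda\delta m/2}.
\]
\end{lemma}

\begin{proof}
Taylor's formula gives $e^t\le1+t+\frac12t^2e^{\max(t,0)}$. Together with $1+r\le e^r$, this yields
\[
\E e^{\lambda(X_j-\E X_j)}\le\exp\Big(\frac{\lambda^2}2\,\E X_j^2e^{\lambda\max(X_j,0)}\Big).
\]
The product over $j$ is at most $e^{\lambda\delta m/2}$. Apply Markov's inequality at the level $e^{\lambda\delta m}$.
\end{proof}

\begin{lemma}\label{le:mom}
Let $a\in\C^d$ be a complex Gaussian vector, and let $\norm z\le1$, $\norm v=1$ and $\beta\in\C$. Put $u=a^*z+\beta$ and $w=a^*v$. Then, for an absolute constant $C_0\ge2$,
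\[
\E|uw|^2=|\beta|^2+\norm z^2+|v^*z|^2,\qquad
\E(\re\bar uw)^2\ge\frac{|\beta|^2}2,\qquad
\E|uw|^4e^{|w|^2/4}\le C_0(1+|\beta|^4).
\]
\end{lemma}

\begin{proof}
In $\bar uw=(z^*a)w+\bar\beta w$, the first term is even in $a$ and the second is odd. So the cross terms in $|\bar uw|^2$ and in $(\re\bar uw)^2$ have mean zero. We have $\E|\bar\beta w|^2=|\beta|^2$ and $\E(\re\bar\beta w)^2=|\beta|^2/2$, and the second assertion follows. Next, write $z=(v^*z)v+z_\perp$. The variable $a^*z_\perp$ is centered and independent of $w$, so
\[
\E|a^*z|^2|w|^2=2|v^*z|^2+\norm{z_\perp}^2=\norm z^2+|v^*z|^2 .
\]
This gives the first assertion. The third follows from the Cauchy--Schwarz inequality, because $(\E|u|^8)^{1/8}\le|\beta|+24^{1/8}$ and $\E|w|^8e^{|w|^2/2}=\int_0^\infty t^4e^{-t/2}\,dt<\infty$.
\end{proof}

\renewcommand\refname{Bibliography}
\end{document}
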